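\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\mathbin{\llcorner}}
\newcommand{\bb}[1]{[\![#1]\!]}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Fillvol}{Fillvol}
\DeclareMathOperator{\EI}{EI}
\DeclareMathOperator{\LC}{LC}

\title{A short proof of the undistorted filling theorem}
\author{Claude}
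\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in full generality, of a theorem of Basso, Wenger and Young: Lipschitz connectedness, or Euclidean isoperimetric inequalities, force a complete quasiconvex space $X$ of finite Nagata dimension to be isoperimetrically undistorted in every ambient space. We cut an ambient filling along a covering, cut the boundaries of the pieces again, and continue down to dimension zero. The resulting integers are the coefficients of a finite simplicial chain in $X$. This replaces both the factorization through a simplicial complex and the Federer--Fleming deformation theorem in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A cycle in a subset $X$ of a metric space $Y$ may be much cheaper to fill in $Y$ than in $X$. If the two costs are always comparable, then $X$ inherits the filling inequalities of $Y$. Young \cite{Young} used this principle to estimate higher Dehn functions of groups. His criterion for comparability, which builds on the Lipschitz extension theory of Lang and Schlichenmaier \cite{LS}, requires $X$ to be Lipschitz connected and $Y$ to have finite Nagata dimension. Basso, Wenger and Young \cite{BWY} later found a criterion which involves $X$ alone, and in which isoperimetric inequalities may take the place of Lipschitz connectedness.

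In this article we derive their theorem from the slicing inequality and from the standard filling constructions in Banach spaces. No result of \cite{BWY} is used.

\subsection{Undistorted fillings and consequences}
We work with the groups $\bI_j(X)$ of integral currents of Ambrosio and Kirchheim \cite{AK}. For a cycle $T\in\bI_j(X)$, let $\Fillvol_X(T)$ be the infimum of the masses $\mass(V)$ of all $V\in\bI_{j+1}(X)$ with $\partial V=T$.

Two conditions on a complete metric space $X$ enter the theorem. Condition $(\EI_k)$ asks for a constant $D$ such that
\[
\Fillvol_X(T)\leq D\,\mass(T)^{(j+1)/j}
\]
for all cycles $T\in\bI_j(X)$ with $1\leq j\leq k$. It is vacuous for $k=0$. Condition $(\LC_k)$ asks for a constant $D$ such that, for $0\leq j\leq k$ and all $\ell$, every $\ell$-Lipschitz map from the unit sphere of $\R^{j+1}$ to $X$ has a $D\ell$-Lipschitz extension to the unit ball. The remaining terms are recalled in Sections~\ref{sec:prelims} and~\ref{sec:currents}.

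\begin{theorem}[{\cite[Theorem 1.1]{BWY}}]\label{thm:main}
Let $k\geq0$, and let $X$ be a closed quasiconvex subset of a complete metric space $Y$. Suppose that $X$ has finite Nagata dimension and satisfies $(\LC_k)$ or $(\EI_k)$. Then
\[
\Fillvol_X(T)\leq C\,\Fillvol_Y(T)
\]
for all cycles $T\in\bI_m(X)$ with $0\leq m\leq k$, where $C$ depends only on the data of $X$.
\end{theorem}

The \emph{data} of $X$ are $k$, $D$, the quasiconvexity constant, and the Nagata dimension and constant. The spaces need not be proper or separable, and $T$ may have unbounded support. As observed in \cite{BWY}, choosing $Y$ to be a Banach space shows that such an $X$ satisfies both Euclidean isoperimetric inequalities and coning inequalities up to dimension $k$.

\subsection{Outline of proof and earlier work}
Let $S\in\bI_{k+1}(Y)$ be a filling of $T$, and let $\eps>0$. We cover $\spt S$, with bounded multiplicity, by sets whose scale is $\rho=\eps+d(\cdot,X)$, and attach to the $i$-th set a nearby point $x_i\in X$. We cut $S$ into pieces $S_{i_0}$ along this covering. Next we cut each $\partial S_{i_0}$ into pieces $S_{i_0i_1}$, and so on. By the slicing inequality, each drop in dimension costs a factor of about $\rho^{-1}$ in mass. The last pieces are $0$-dimensional, and we use their total multiplicities as coefficients:
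\[
P=\sum S_{i_0\dots i_{k+1}}(1)\cdot(x_{i_0},\dots,x_{i_{k+1}}).
\]
Each simplex of $P$ can be realized in $X$ with mass at most about $\rho^{k+1}$. The powers of $\rho$ cancel, so for small $\eps$ we get a current $V$ in $X$ with $\mass(V)\leq C\mass(S)$. Coning off the pieces of $T$ shows that $T-\partial V$ has a filling in $Y$ of mass at most $C\eps\mass(T)$. We repeat the construction with this much smaller filling and sum a geometric series.

The proof in \cite{BWY} factors a Lipschitz map through a simplicial complex \cite[Section 4]{BWY} and applies a deformation theorem with local mass bounds in that complex \cite[Appendix A]{BWY}. It then extracts a convergent subsequence of approximate fillings, and it treats unbounded supports by a further argument \cite[Section 5]{BWY}. None of these steps is needed here. That machinery also yields refinements of Theorem~\ref{thm:main} and a deformation theorem in $X$, which we do not address. We know of no other proof of Theorem~\ref{thm:main}. The related discretizations in \cite{LSU,Pet,Sta} also go through maps to simplicial complexes and the deformation theorem.

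Several of our ingredients come from earlier work. The plan of discretizing a filling along a Whitney-type covering and rebuilding it in $X$ is that of \cite{Young,BWY}. The covering is a simplified form of one in \cite{LS}, and Proposition~\ref{prop:realize} is a version of \cite[Proposition 3.8]{BWY} without support bounds. Alternating between cutting and taking boundaries is Weil's double complex argument \cite{Weil}. For currents, arguments of this kind were used to compare homology theories by Riedweg and Sch\"appi \cite{RS} and Mitsuishi \cite{Mit}. Coefficients given by $0$-dimensional slices appear in White's deformation theorem \cite{White}, and partitions made by removing neighborhoods of random radius appear in \cite{CKR,LN}. Our sum of cones imitates the chain homotopy for barycentric subdivision \cite[Proposition 2.21]{Hat}. Iterating or absorbing a small error is a familiar device in filling problems; see \cite{Wen,Pet}. What we add is a weighted mass estimate for the double complex argument, and the observation that this estimate suffices for the theorem.

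\subsection{Structure of the paper}
Sections~\ref{sec:prelims} and~\ref{sec:currents} collect the background and realize simplices as currents in $X$. The cutting procedure is carried out in Section~\ref{sec:cutting}, and the theorem is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and definitions}
A metric space $X$ is \emph{quasiconvex} with constant $\lambda$ if any $x,x'\in X$ are the endpoints of a curve in $X$ of length at most $\lambda d(x,x')$. It has \emph{Nagata dimension at most $n$ with constant $c$} if, for each $s>0$, it is covered by sets of diameter at most $cs$ in such a way that no subset of diameter at most $s$ meets more than $n+1$ of them.

From now on $X$ satisfies the hypotheses of Theorem~\ref{thm:main}, with Nagata data $n$ and $c$. The letter $C$ stands for constants which depend only on the data of $X$ and may change from line to line. An isometric embedding of $Y$ into $\ell_\infty(Y)$ does not increase filling volumes. We therefore assume throughout that \emph{$Y$ is a Banach space}.

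\subsection{Simplicial chains}
A \emph{$j$-simplex} is a tuple $\sigma=(x_0,\dots,x_j)$ of points of $X$, not necessarily distinct. We write $\diam\sigma$ for the diameter of $\{x_0,\dots,x_j\}$ and $\sigma^l$ for the tuple with the entry $x_l$ deleted. Let $\cC_j(X)$ be the free abelian group on the $j$-simplices, with boundary
\[
\partial\sigma=\sum_{l=0}^j(-1)^l\sigma^l.
\]
The empty tuple generates $\cC_{-1}(X)=\Z$.

\section{Currents in metric spaces}\label{sec:currents}

\subsection{Integral currents, series and slices}\label{subsec:basic}
The facts in this subsection are from \cite{AK}. A current of finite mass is \emph{integral} if it is integer rectifiable and its boundary has finite mass. The mass measure $\|R\|$ of $R\in\bI_j(Y)$ is concentrated on the closed separable set $\spt R$. For $j\geq1$ we have $\partial R\in\bI_{j-1}(Y)$ and $\spt\partial R\subset\spt R$. The restriction of $R$ to a Borel set $E$ satisfies $\|R\on E\|=\|R\|\on E$. For closed $F\subset Y$ we identify $\bI_j(F)$ with the group of integral currents in $Y$ supported in $F$. This identification preserves mass.

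The elements of $\bI_0(Y)$ are the finite sums $R=\sum\theta_i\bb{y_i}$ with $\theta_i\in\Z$. For these we put
\[
\partial R=R(1)=\sum\theta_i\in\Z=:\bI_{-1}(Y),
\]
and we let $\partial=0$ on $\Z$. Then $\partial\partial=0$ in every degree, and a \emph{cycle} is a current with $\partial R=0$.

Integer rectifiable currents form a complete group with respect to mass. Thus, if $R_i\in\bI_j(Y)$ and $\sum\mass(R_i)<\infty$, then $R=\sum R_i$ is integer rectifiable. Moreover $\sum\partial R_i$ converges weakly, that is, pointwise as a series of functionals, to $\partial R$. If this limit has finite mass, then $R$ is integral.

Let $R\in\bI_j(Y)$ with $j\geq1$, and let $u\colon Y\to\R$ be $1$-Lipschitz. The slicing theorem \cite[Theorems 5.6 and 5.7]{AK} says that, for almost every $t$, the current $R\on\{u\leq t\}$ is integral and the slice
\[
\langle R,u,t\rangle=\partial(R\on\{u\leq t\})-(\partial R)\on\{u\leq t\}
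\]
is supported in $\{u=t\}$, and that
\begin{equation}\label{eq:slicing}
\int_0^s\mass(\langle R,u,t\rangle)\,dt\leq\|R\|(\{u<s\})\qquad\text{for all }s>0.
\end{equation}

\subsection{Cones and fillings in Banach spaces}
We need two standard facts about the Banach space $Y$. The first is that $Y$ satisfies $(\EI_k)$ with a constant depending only on $k$ \cite{Wen}.

The second is the cone construction; see \cite[Section 10]{AK} and \cite[Section 2]{Wen}. Let $x\in Y$, and let $R\in\bI_j(Y)$, $j\geq0$, have bounded support. The cone $K_xR\in\bI_{j+1}(Y)$ is the push-forward of $\bb{0,1}\times R$ under $(t,y)\mapsto(1-t)x+ty$. For $\theta\in\Z$ we put $K_x\theta=\theta\bb{x}$. The operator $K_x$ is additive, and
\[
\partial K_xR=R-K_x\partial R.
\]
If $j\geq0$ and a closed ball of radius $r$ contains $x$ and $\spt R$, then it contains $\spt K_xR$, and
\begin{equation}\label{eq:cone-mass}
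\mass(K_xR)\leq C_j\,r\,\mass(R)
\end{equation}
with $C_j$ depending only on $j$.

For $\sigma=(x_0,\dots,x_q)$ let $K_\sigma=K_{x_0}\circ\dots\circ K_{x_q}$; the empty tuple gives the identity. Induction on $q$ yields
\begin{equation}\label{eq:cone-boundary}
\partial K_\sigma R=\sum_{l=0}^q(-1)^lK_{\sigma^l}R+(-1)^{q+1}K_\sigma\partial R.
\end{equation}
Taking $R=1\in\Z$, we obtain the \emph{affine simplex} $A\sigma=K_\sigma1$. By \eqref{eq:cone-boundary}, this defines a chain map $A\colon\cC_*(X)\to\bI_*(Y)$. By \eqref{eq:cone-mass}, we have $\mass(A\sigma)\leq C(\diam\sigma)^q$ for $1\leq q\leq k+1$.

\subsection{Realizing simplices in \texorpdfstring{$X$}{X}}
Quasiconvexity and the conditions $(\LC_k)$ and $(\EI_k)$ are used only in the next proposition.

\begin{proposition}\label{prop:realize}
There are homomorphisms $\Lambda\colon\cC_j(X)\to\bI_j(X)$ for $j\leq k+1$ and $\Gamma\colon\cC_j(X)\to\bI_{j+1}(Y)$ for $j\leq k$ such that
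\[
\partial\Lambda=\Lambda\partial\qquad\text{and}\qquad\partial\Gamma+\Gamma\partial=A-\Lambda.
\]
In degrees $j\leq0$ we have $\Lambda=A$ and $\Gamma=0$. In the other degrees, every $j$-simplex $\sigma$ satisfies
\[
\mass(\Lambda\sigma)\leq C(\diam\sigma)^j\qquad\text{and}\qquad\mass(\Gamma\sigma)\leq C(\diam\sigma)^{j+1}.
\]
\end{proposition}

\begin{proof}
We define the maps on $j$-simplices $\sigma$ by induction on $j\geq1$. Write $\delta=\diam\sigma$.

Suppose that $X$ has $(\EI_k)$. For $j=1$, let $\Lambda\sigma$ be the current of a Lipschitz curve in $X$ from $x_0$ to $x_1$ of length at most $\lambda\delta$. For $2\leq j\leq k+1$, the current $\Lambda\partial\sigma$ is a $(j-1)$-cycle of mass at most $C\delta^{j-1}$. We let $\Lambda\sigma$ be a filling of it in $X$ of mass at most $C\delta^j$.

Suppose instead that $X$ has $(\LC_k)$. Starting from the vertices, we construct $C\delta$-Lipschitz maps $f_\sigma\colon\Delta^j\to X$ on the standard simplex whose $l$-th face is $f_{\sigma^l}$. By induction, the maps $f_{\sigma^l}$ agree where faces meet, so they define a map on $\partial\Delta^j$. This map is $C\delta$-Lipschitz. For $j=1$ this is clear, and for $j\geq2$ it holds because any two points of $\partial\Delta^j$ are joined in $\partial\Delta^j$ by a polygonal path of length comparable to their distance. Since $\Delta^j$ is bilipschitz homeomorphic to a ball and $j-1\leq k$, condition $(\LC_k)$ provides the extension $f_\sigma$. Put $\Lambda\sigma=(f_\sigma)_\#\bb{\Delta^j}$. Stokes' theorem gives $\partial\Lambda\sigma=\Lambda\partial\sigma$.

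In both cases, for $1\leq j\leq k$, the current $A\sigma-\Lambda\sigma-\Gamma\partial\sigma$ is by induction a $j$-cycle of mass at most $C\delta^j$. As $Y$ has $(\EI_k)$, we may take for $\Gamma\sigma$ a filling of it in $Y$ of mass at most $C\delta^{j+1}$.
\end{proof}

\section{Cutting currents along coverings}\label{sec:cutting}

In this section we decompose a filling and its boundary into pieces of all dimensions; the result is Proposition~\ref{prop:pieces}. Fix $\eps>0$ and a current $S\in\bI_{k+1}(Y)$ whose boundary $T=\partial S$ is supported in $X$. Put
\[
F=\spt S\qquad\text{and}\qquad\rho(y)=\eps+d(y,X).
\]
The \emph{weight} of a current $R\in\bI_j(Y)$, $0\leq j\leq k+1$, is
\[
\W(R)=\int\rho^{\,k+1-j}\,d\|R\|\in[0,\infty].
\]
Weight is subadditive. We have $\W(S)=\mass(S)$ and $\W(T)=\eps\mass(T)$.

\subsection{The covering}
The Nagata dimension is used only through the following lemma.

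\begin{lemma}\label{lem:cover}
There are a countable covering $(B_i)_{i\in I}$ of $F$ by nonempty subsets, numbers $r_i>0$ and points $x_i\in X$ such that the sets $U_i=\{y\in Y:d(y,B_i)<r_i/2\}$ have these properties:
\begin{enumerate}
\item if $y\in U_i$, then $r_i/2\leq\rho(y)\leq5r_i/2$ and $d(y,x_i)\leq b\rho(y)$, where $b=10c+5$;
\item no point lies in more than $3(n+1)$ of the sets $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $y\in F$ choose $p(y)\in X$ with $d(y,p(y))\leq\rho(y)$. For each $r\in\{\eps,2\eps,4\eps,\dots\}$ let $\mathcal N_r$ be a covering of $X$ as in the definition of Nagata dimension, with $s=5r$. Let $I$ consist of the pairs $i=(r,N)$, $N\in\mathcal N_r$, for which
\[
B_i=\{y\in F: r\leq\rho(y)<2r,\ p(y)\in N\}
\]
is nonempty. These sets cover $F$. Put $r_i=r$ and choose $x_i\in N$.

Let $y\in U_i$, and pick $y'\in B_i$ with $d(y,y')<r/2$. Then $r/2\leq\rho(y)\leq5r/2$ and $d(y,p(y'))\leq5r/2$. Hence $d(y,x_i)\leq5r/2+5cr\leq b\rho(y)$, which proves (1).

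For a given $y$, the bounds on $\rho(y)$ leave at most three values of $r$. For each of them, $N$ has to meet the set $\{x\in X:d(x,y)\leq5r/2\}$, whose diameter is at most $5r$. This proves (2). Finally, each $U_i$ contains a point of a fixed countable dense subset of $F$, so (2) shows that $I$ is countable.
\end{proof}

We enumerate $I$ as $1,2,\dots$. A Borel partition $(E_i)_{i\in I}$ of $F$, with empty parts allowed, is \emph{subordinate} if $\overline{E_i}\subset U_i$ for all $i$.

\subsection{Cutting once}
We will cut the pieces of $S$ and those of $T$ by the same partitions, but estimate them separately. For this reason the next lemma treats two families.

\begin{lemma}\label{lem:cut}
Let $1\leq j\leq k+1$, and let $\cR_1,\cR_2$ be countable indexed families in $\bI_j(F)$, each of finite total weight. There is a subordinate partition $(E_i)$ such that, for both $\cR=\cR_1$ and $\cR=\cR_2$, all currents $R\on E_i$ with $R\in\cR$ are integral and
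\[
\sum_{R\in\cR}\sum_{i\in I}\W\bigl(\partial(R\on E_i)\bigr)\leq\sum_{R\in\cR}\bigl[\W(\partial R)+L\,\W(R)\bigr].
\]
Here $L=18\cdot5^{k+1}(n+1)$.
\end{lemma}

\begin{proof}
Let $u_i=d(\cdot,B_i)$. We choose numbers $t_i\in(0,r_i/2)$ one after another and put
\[
F_0=F,\qquad E_i=F_{i-1}\cap\{u_i\leq t_i\},\qquad F_i=F_{i-1}\setminus E_i.
\]
Every such choice gives a subordinate partition.

Suppose that $t_1,\dots,t_{i-1}$ have been chosen so that all the currents $R'=R\on F_{i-1}$ are integral. For almost every $t\in(0,r_i/2)$ the slice $\langle R',u_i,t\rangle$ is supported in $U_i$, and so
\[
\W(\langle R',u_i,t\rangle)\leq(5r_i/2)^{k+2-j}\,\mass(\langle R',u_i,t\rangle).
\]
By \eqref{eq:slicing} and Lemma~\ref{lem:cover}(1), the mean of the right-hand side over $(0,r_i/2)$ is at most
\[
5^{k+2-j}(r_i/2)^{k+1-j}\,\|R\|(U_i)\leq5^{k+1}\int_{U_i}\rho^{\,k+1-j}\,d\|R\|.
\]
Sum over $R\in\cR$. A nonnegative function exceeds three times its mean on at most a third of the interval. As there are only two families, both countable, we can choose $t_i$ so that all $R\on E_i$ and $R\on F_i$ are integral and the slices $Q_i(R)=\langle R',u_i,t_i\rangle$ satisfy
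\begin{equation}\label{eq:good-radius}
\sum_{R\in\cR}\W(Q_i(R))\leq3\cdot5^{k+1}\sum_{R\in\cR}\int_{U_i}\rho^{\,k+1-j}\,d\|R\|
\end{equation}
for $\cR=\cR_1$ and $\cR=\cR_2$.

By the definition of a slice,
\begin{align*}
\partial(R\on E_i)&=(\partial R')\on\{u_i\leq t_i\}+Q_i(R),\\
\partial(R\on F_i)&=(\partial R')\on\{u_i>t_i\}-Q_i(R).
\end{align*}
Consequently
\[
\W\bigl(\partial(R\on E_i)\bigr)+\W\bigl(\partial(R\on F_i)\bigr)\leq\W\bigl(\partial(R\on F_{i-1})\bigr)+2\W(Q_i(R)).
\]
Applying this for $i=1,2,\dots$ in turn gives
\[
\sum_i\W\bigl(\partial(R\on E_i)\bigr)\leq\W(\partial R)+2\sum_i\W(Q_i(R)).
\]
Now sum over $R\in\cR$ and use \eqref{eq:good-radius} and Lemma~\ref{lem:cover}(2).
\end{proof}

\subsection{Cutting repeatedly}
We use one subordinate partition $(E^j_i)_{i\in I}$ for each dimension $j=0,\dots,k+1$. Let $R$ be $S$ or $T$, and let $m$ be its dimension. The \emph{pieces} of $R$ are indexed by words $w=i_0\dots i_q\in I^{q+1}$ with $0\leq q\leq m$, and are defined by
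\begin{equation}\label{eq:pieces}
R_{i_0}=R\on E^m_{i_0},\qquad R_{i_0\dots i_q}=(\partial R_{i_0\dots i_{q-1}})\on E^{m-q}_{i_q}.
\end{equation}
Thus $R_{i_0\dots i_q}$ has dimension $m-q$, and a $j$-current is always cut by the partition $(E_i^j)$.

\begin{proposition}\label{prop:pieces}
The partitions can be chosen so that all pieces are integral currents and the following holds for $R\in\{S,T\}$.
\begin{enumerate}
\item If $i$ is a letter of $w$, then $\spt R_w\subset U_i\cap\spt R$.
\item The total weights of the pieces satisfy
\[
\sum_w\W(S_w)\leq C\mass(S)+C\eps\mass(T),\qquad\sum_w\W(T_w)\leq C\eps\mass(T).
\]
In particular, $\sum_w\mass(R_w)<\infty$.
\item We have $\sum_iR_i=R$. For nonempty words $v,w$ such that the pieces on the left are defined,
\[
\sum_iR_{vi}=\partial R_v,\qquad\sum_iR_{viw}=0,\qquad\sum_iS_{iw}=T_w,\qquad\sum_iT_{iw}=0.
\]
\end{enumerate}
\end{proposition}

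\begin{proof}
For $j=k+1,\dots,1$, in this order, we obtain $(E_i^j)$ from Lemma~\ref{lem:cut}. The family $\cR_1$ consists of the $j$-currents which are restricted in \eqref{eq:pieces} for $R=S$. The family $\cR_2$ consists of those for $R=T$, and is empty when $j=k+1$. For $j=0$ we take any subordinate partition.

Let $s_q=\sum_{w\in I^{q+1}}\W(R_w)$. Partitioning a current preserves its total weight, so
\[
s_0=\W(R),\qquad s_{q+1}=\sum_{w\in I^{q+1}}\W(\partial R_w)\quad(0\leq q<m).
\]
Every current which is cut, other than $R$ itself, is a boundary and hence a cycle. For $m\geq1$ the lemma therefore gives
\begin{equation}\label{eq:recursion}
s_1\leq Ls_0+\W(\partial R),\qquad s_{q+1}\leq Ls_q\quad(1\leq q<m).
\end{equation}
This shows inductively that the families have finite total weight at each step, as the lemma requires. It also gives the bounds in (2). The masses are summable because $\rho\geq\eps$. Statement (1) holds because neither restriction nor $\partial$ enlarges supports.

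The identities $\sum_iR_i=R$ and $\sum_iR_{vi}=\partial R_v$ are immediate from \eqref{eq:pieces}. To obtain the others, take the boundary of these two and restrict it to the part indexed by the first letter of $w$. Then do the same for each further letter. Since $\partial S=T$, $\partial T=0$ and $\partial\partial R_v=0$, the right-hand sides become those claimed. The operations may be applied term by term, because the masses of the pieces are summable, and so are the masses $\mass(\partial R_u)=\sum_i\mass(R_{ui})$ of the boundaries of the pieces $R_u$ of positive dimension.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Fillings up to a small error}
We first deduce the theorem from the following approximate version.

\begin{proposition}\label{prop:approx}
Let $S\in\bI_{k+1}(Y)$ be such that $T=\partial S$ is supported in $X$, and let $\eps>0$. Then $T=\partial V+\partial S'$ for some $V\in\bI_{k+1}(X)$ and $S'\in\bI_{k+1}(Y)$ with
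\[
\mass(V)\leq C\mass(S)+C\eps\mass(T),\qquad\mass(S')\leq C\eps\mass(T).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses for $k$ imply those for every $m\leq k$, so we may assume that $m=k$. Let $T\in\bI_k(X)$ be a nonzero cycle, and let $S^0$ be any filling of $T$ in $Y$. In Proposition~\ref{prop:approx}, the boundary $\partial S'=T-\partial V$ is again supported in $X$. We can thus apply the proposition repeatedly, each time with a sufficiently small $\eps$. This gives $V^l\in\bI_{k+1}(X)$ and $S^l\in\bI_{k+1}(Y)$, $l\geq0$, such that
\[
\partial S^l=\partial V^l+\partial S^{l+1},\qquad\mass(S^l)\leq2^{-l}\mass(S^0),\qquad\mass(V^l)\leq C2^{-l}\mass(S^0).
\]
The series $V=\sum_lV^l$ converges in mass. Its partial sums have boundaries $T-\partial S^l$, which converge weakly to $T$ because $\mass(S^l)\to0$. Hence $\partial V=T$, and $V\in\bI_{k+1}(X)$ by Section~\ref{subsec:basic}. We conclude that $\Fillvol_X(T)\leq2C\mass(S^0)$. Taking the infimum over $S^0$ proves the theorem.
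\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}
Take the pieces of $S$ and $T$ from Proposition~\ref{prop:pieces}. For $w=i_0\dots i_q$, let $w^l$ be the word with the entry $i_l$ deleted, and put
\[
x_w=(x_{i_0},\dots,x_{i_q}),\qquad K_w=K_{x_w}.
\]
The boundary of a $0$-dimensional piece $R_w$ is an integer, and $|\partial R_w|\leq\mass(R_w)$. Since the masses are summable and a nonzero integral $0$-current has mass at least $1$, only finitely many of these pieces are nonzero. We may therefore define
\[
P=\sum_{w\in I^{k+2}}(\partial S_w)\,x_w\in\cC_{k+1}(X),\qquad Z=\sum_{w\in I^{k+1}}(\partial T_w)\,x_w\in\cC_k(X).
\]

\begin{lemma}\label{lem:chain}
We have $\partial P=Z$. Moreover,
\[
\mass(\Lambda P)\leq C\mass(S)+C\eps\mass(T),\qquad\mass(\Gamma Z)\leq C\eps\mass(T).
\]
\end{lemma}

\begin{proof}
Grouping the faces according to the word which remains, we get
\[
\partial P=\sum_{v\in I^{k+1}}\sum_{l=0}^{k+1}(-1)^l\,\partial\Bigl(\sum_{w:\,w^l=v}S_w\Bigr)\,x_v.
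\]
By Proposition~\ref{prop:pieces}(3), the innermost sum is $T_v$ for $l=0$, zero for $0<l<k+1$, and $\partial S_v$ for $l=k+1$. Since $\partial\partial S_v=0$, this proves $\partial P=Z$.

Let $R_w$ be a $0$-dimensional piece of $S$ or $T$. By Proposition~\ref{prop:pieces}(1) and Lemma~\ref{lem:cover}(1), we have $\diam x_w\leq2b\rho(y)$ for every $y\in\spt R_w$. Hence
\begin{equation}\label{eq:cost}
|\partial R_w|\,(\diam x_w)^{k+1}\leq\int(2b\rho)^{k+1}\,d\|R_w\|=(2b)^{k+1}\W(R_w).
\end{equation}
Both mass bounds now follow from Propositions~\ref{prop:realize} and~\ref{prop:pieces}(2).
\end{proof}

It remains to compare $T$ with the affine cycle $AZ$.

\begin{lemma}\label{lem:homotopy}
There is $H\in\bI_{k+1}(Y)$ with $\partial H=T-AZ$ and $\mass(H)\leq C\eps\mass(T)$.
\end{lemma}

\begin{proof}
For $w=i_0\dots i_q$ with $0\leq q\leq k$, let $G_w=X\cap U_{i_0}\cap\dots\cap U_{i_q}$. This set contains $\spt T_w$. Since $\rho=\eps$ on $X$, the closed ball of radius $2b\eps$ about any point of $G_w$ contains $G_w$ and the vertices of $x_w$. Thus \eqref{eq:cone-mass} gives
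\begin{equation}\label{eq:small-cones}
\mass(K_wQ)\leq C\eps^{q+1}\mass(Q)
\end{equation}
for all $Q\in\bI_j(Y)$, $0\leq j\leq k$, with $\spt Q\subset G_w$. Define
\[
H_q=\sum_{w\in I^{q+1}}K_wT_w,\qquad T^{(q+1)}=\sum_{w\in I^{q+1}}K_w\partial T_w\qquad(0\leq q\leq k),
\]
and let $T^{(0)}=T$. The sum $T^{(k+1)}$ is finite and equals $AZ$. The other series, as well as those below, converge absolutely in mass by \eqref{eq:small-cones} and the summability of the masses of the pieces and their boundaries. For $w\in I^{q+1}$ the piece $T_w$ has dimension $k-q$, so $\eps^{q+1}\mass(T_w)=\W(T_w)$. Proposition~\ref{prop:pieces}(2) therefore gives $\mass(H_q)\leq C\eps\mass(T)$.

Apply \eqref{eq:cone-boundary} to each term of $H_q$ and group the results as in the previous proof:
\[
\partial H_q=\sum_{v\in I^q}\sum_{l=0}^q(-1)^lK_v\Bigl(\sum_{w:\,w^l=v}T_w\Bigr)+(-1)^{q+1}T^{(q+1)}.
\]
By Proposition~\ref{prop:pieces}(3), the innermost sum is zero for $l<q$. For $l=q$ it is $\partial T_v$, or $T$ when $q=0$. Moving this sum inside $K_v$ is legitimate: for $q=0$ the operator $K_v$ is the identity, and for $q\geq1$ the sum and its terms are integral currents supported in $G_v$, on which $K_v$ is continuous in mass by \eqref{eq:small-cones}. We obtain
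\[
\partial H_q=(-1)^q\bigl(T^{(q)}-T^{(q+1)}\bigr).
\]
Hence $H=\sum_{q=0}^k(-1)^qH_q$ has boundary $T-AZ$ and mass at most $C\eps\mass(T)$. It is integral by Section~\ref{subsec:basic}.
\end{proof}

Now put $V=\Lambda P$ and $S'=H+\Gamma Z$. Since $Z=\partial P$ is a cycle, Proposition~\ref{prop:realize} gives
\[
\partial V+\partial S'=\Lambda Z+(T-AZ)+(AZ-\Lambda Z)=T.
\]
The mass bounds are those of Lemmas~\ref{lem:chain} and~\ref{lem:homotopy}. This proves Proposition~\ref{prop:approx}, and with it Theorem~\ref{thm:main}.\qed

\begin{remark}
The proof gives an explicit dependence on the Nagata data. As $\eps$ can be taken arbitrarily small at each step, only the coefficient of $\mass(S)$ in the bound for $\mass(\Lambda P)$ affects the distortion constant. By \eqref{eq:recursion} and \eqref{eq:cost}, this coefficient is at most $(2bL)^{k+1}$ times the constant of Proposition~\ref{prop:realize}. Theorem~\ref{thm:main} therefore holds with
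\[
C=C_0\bigl((c+1)(n+1)\bigr)^{k+1},
\]
where $C_0$ depends only on $k$, $\lambda$ and $D$.
\end{remark}

\end{document}
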